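\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
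\newcommand{\step}[2]{\medskip\noindent\textsc{Step #1.} \emph{#2.}}

\begin{document}

\title{Tangents and H\"older rectifiability in real dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rectifiable sets of integer dimension can be recognized from their tangents, their densities, or their projections. We show that this fails for the H\"older rectifiable sets of Mart\'in and Mattila, for all $1\leq m<s<n$. We construct two Ahlfors $s$-regular sets in $\R^n$ with the same tangent measures, the same densities, and the same behavior under typical projections. One is an $(m/s)$-H\"older image of the $m$-cube. The other meets every such image in a null set. We then prove a sufficient condition and a necessary condition on tangents for H\"older rectifiability, which have the same critical exponents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

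\section{Introduction}

An \emph{$s$-set} is an $\Haus^s$ measurable set $E\subseteq\R^n$ with $0<\Haus^s(E)<\infty$. When $s=m$ is an integer, the work of Besicovitch, Federer, Marstrand, Mattila, and Preiss gives three ways to decide whether $E$ is covered, up to a null set, by countably many Lipschitz images of $\R^m$. Each of the following is equivalent to that property: the density of $E$ exists almost everywhere; at almost every point the lower density is positive and all tangent measures are flat; every subset of positive measure has a projection of positive measure in almost every $m$-plane. See \cite[Chapters 16--18]{Mat95}.

Mart\'in and Mattila \cite{MM93,MM00} carried rectifiability over to real dimensions by replacing Lipschitz maps with H\"older maps. We use the terminology of Badger and Vellis \cite{BV19}, and write $I=[0,1]$.

\begin{definition}[H\"older rectifiability]
Let $m\geq1$ be an integer and let $s\geq m$. An \emph{$(m/s)$-H\"older $m$-cube} is the image of an $(m/s)$-H\"older map $I^m\to\R^n$. A measure is \emph{carried by} such cubes if countably many of them cover a set of full measure, and \emph{singular to} them if each of them is null. An $s$-set $E$ is \emph{countably $(\Haus^s,m\to s)$ rectifiable} or \emph{purely $(\Haus^s,m\to s)$ unrectifiable} if $\Haus^s\res E$ has the first or the second property, respectively.
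\end{definition}

For $s$-sets, positive lower density is necessary for H\"older rectifiability, but not sufficient \cite{MM93}. Below the critical dimension there is no obstruction: a measure with positive lower and finite upper $t$-density, $t<s$, is carried by $(m/s)$-H\"older $m$-cubes \cite[Theorem C]{BV19}. Balka and Keleti \cite{BK24} and Badger and Schul \cite{BS23} have obtained stronger results of this kind.

Less is known at the critical dimension. When $m=1$, parameterizations exist for connected self-similar sets with the open set condition \cite{Rem98} and under flatness hypotheses \cite{BNV19}. When $m\geq2$, even sharp H\"older maps of one cube onto another have been constructed in detail only recently, by Badger and Palmer \cite{BP26} and Shchepin \cite{Shc26}, following Stong \cite{Sto98}. Tangents of H\"older images are studied in \cite{SV24,BKV26}. For Lipschitz images, tangents characterize rectifiability even in metric spaces \cite{Bat22,BaV25}. The introduction of \cite{BV19} records the following as open.

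\begin{problem}\label{prob}
For $s>m$, characterize the countably $(\Haus^s,m\to s)$ rectifiable $s$-sets by their projections, densities, or asymptotic geometry.
\end{problem}

\subsection{Main results and organization of the paper}

For a Radon measure $\mu$, define the blow-ups $\mu_{x,r}(S):=r^{-s}\mu(x+rS)$. Let $\Tan(\mu,x)$ be the set of weak limits of $\mu_{x,r_i}$ along sequences $r_i\downarrow0$. A \emph{tangent} of $\mu$ at $x$ is the support of a measure in $\Tan(\mu,x)$. With this normalization, $\Tan(\mu,x)$ determines the lower and upper $s$-densities at $x$ whenever they are finite.

Our principal result says that the three classical tests fail, even in combination, for every choice of dimensions.

\begin{maintheorem}[Indistinguishable sets]\label{thm:A}
Let $1\leq m<s<n$, with $m$ and $n$ integers. There are compact Ahlfors $s$-regular sets $E,F\subseteq\R^n$ of equal $\Haus^s$ measure such that $E$ is an $(m/s)$-H\"older $m$-cube, $F$ is purely $(\Haus^s,m\to s)$ unrectifiable, and the measures $\mu=\Haus^s\res E$ and $\mu'=\Haus^s\res F$ have the following properties.
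\begin{enumerate}
\item $\Tan(\mu,x)=\Tan(\mu',y)$ for $\mu$-a.e.~$x$ and $\mu'$-a.e.~$y$. In particular, the lower densities agree, and so do the upper densities.
\item There is a coupling of $\mu$ and $\mu'$ such that, for almost every pair $(x,y)$, we have $\mu_{x,r}-\mu'_{y,r}\to0$ weakly as $r\downarrow0$ outside a set of scales of logarithmic density zero.
\item Let $S$ be a Borel subset of $E$ or $F$ with $\Haus^s(S)>0$. The projection of $S$ onto almost every $k$-plane has positive $\Haus^k$ measure if $k<s$, and is $\Haus^k$ null if $k\geq s$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Theorem \ref{thm:A} answers Problem \ref{prob} negatively for criteria of the classical kind. By (2), average densities and other statistics of the blow-ups do not help. The theorem does not exclude quantitative criteria, such as convergence of a sum over scales, and we do not solve the identification problem of \cite{BV19} in that wider sense.
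\end{remark}

Tangents can therefore give only one-sided criteria. We prove one in each direction. The sufficient condition asks that surfaces in the tangents have room to move. It is a higher-dimensional relative of Semmes' pencils of curves \cite{Sem96}.

\begin{definition}[flexible sets]\label{def:flex}
Fix $m/s<\beta\leq1$ and $0<\kappa\leq s/m-1/\beta$. A closed set $T\subseteq\R^n$ is \emph{$C$-flexible} if the following hold for $j=1,\dots,m$.
\begin{enumerate}
\item[(F1)] Every $\beta$-H\"older map from a nonempty subset of $I^j$ into $T$ with constant $H$ extends to a map $I^j\to T$ with constant $CH$.
\item[(F2)] For every $\beta$-H\"older map $f:I^j\to T$ with constant $H$ and all $0<r\leq R$, there is a random $\beta$-H\"older map $G:I^j\to T$ with constant $CH$, having finitely many outcomes, such that $|G-f|\leq R$ and, for all $z$, $x$, and $t\geq r$,
\[\PP\big(G(z)\in B(x,t)\big)\leq C(t/R)^{a_j},\qquad a_j:=\frac j\beta+s\Big(1-\frac jm\Big)+\kappa.\]
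\end{enumerate}
\end{definition}

The surface $f(I^j)$ has dimension at most $j/\beta$. Thus (F2) says that it can be spread over more than $s(1-j/m)$ further dimensions.

In the next two theorems, $1\leq m<s$, and $\mu$ is a Radon measure on $\R^n$ with
\[0<\liminf_{r\downarrow0}\frac{\mu(B(x,r))}{r^s}\leq\limsup_{r\downarrow0}\frac{\mu(B(x,r))}{r^s}<\infty\quad\text{at $\mu$-a.e.~$x$}.\]
This is the endpoint $t=s$ of \cite[Theorem C]{BV19}.

\begin{maintheorem}[Sufficient condition]\label{thm:B}
Fix $\beta$ and $\kappa$. Suppose that for $\mu$-a.e.~$x$ there is $C$ such that every tangent of $\mu$ at $x$ is $C$-flexible. Then $\mu$ is carried by $(m/s)$-H\"older $m$-cubes.
\end{maintheorem}

\begin{maintheorem}[Necessary condition]\label{thm:C}
Suppose that $\mu$ is carried by $(m/s)$-H\"older $m$-cubes. Then at $\mu$-a.e.~point every tangent $T$ has the following property. If $1\leq j\leq m$ and $\Haus^{s(1-j/m)}(S)=0$, then $T\setminus S$ contains a connected set of positive $\Haus^s$ measure and topological dimension at least $j$.
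\end{maintheorem}

The conclusion of Theorem \ref{thm:C} is related to Balka's inductive topological Hausdorff dimensions \cite{Bal12}. The next example shows that the two criteria meet.

\begin{example}[products of snowflakes]\label{ex:snow}
Let $t_1\geq\dots\geq t_N\geq1$ have sum $s$. Suppose that at $\mu$-a.e.~point the tangents are uniformly bi-Lipschitz equivalent to $\R^N$ with the metric $\max_i|y_i-y_i'|^{1/t_i}$.

If $t_1<s/m$, then the tangents are flexible with $\beta=1/t_1$. Indeed, McShane's extension theorem gives (F1) in each coordinate, and random translations give (F2). So $\mu$ is carried by $(m/s)$-H\"older $m$-cubes. If $t_1>s/m$, then $S=\{y_1\in\mathbb Q\}$ has dimension $s-t_1<s(1-1/m)$, and connected sets that miss $S$ are $\Haus^s$ null. Theorem \ref{thm:C}, applied to restrictions of $\mu$, shows that $\mu$ is singular to $(m/s)$-H\"older $m$-cubes. For $t_1=s/m$, see Example \ref{ex:rug}.
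\end{example}

Here is the idea behind Theorem \ref{thm:A}. At certain scales, the sets contain many parallel strands, and we cut a thin gap in each strand. In $F$ the gaps are sometimes aligned, so that a curve must jump across them. In $E$ one gap is always displaced, so that a curve can go around. A blow-up that resolves a gap sees only boundedly many strands, and cannot tell which has happened.

Part I contains the two constructions of H\"older maps, which are independent of each other. In Part II we prove Theorem \ref{thm:A} (\S\ref{s:A}) and Theorems \ref{thm:B} and \ref{thm:C} (\S\ref{s:BC}). We write $|A|$ for Lebesgue measure, and $\lesssim$ and $\sim$ for inequality and equality up to constant factors. Parameter spaces carry the maximum norm, as does $\R^n$ when we compare positions of cells in \S\S\ref{s:cross} and \ref{s:A}.

\part{Parameterizations}

\section{Drawing H\"older cubes through sums of crosses}\label{s:cross}

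Fix $1\leq m<s<n$, and put
\[e:=n-m,\qquad g:=2^m,\qquad L:=(4g+1)^n+1,\qquad M_*:=g^2L.\]
We write points of $\R^{e+1}$ as $(a,b)$, where $b\in\R$ is the \emph{height}. Define a linear map $\Pi:(\R^{e+1})^m\to\R^n$ by
\[\Pi\big((a^1,b^1),\dots,(a^m,b^m)\big):=\Big(\sum_{l=1}^m2^{l-1}a^l,\ b^1,\dots,b^m\Big).\]
For $e=1$, this map and its use on products of crosses are due to Stong \cite{Sto98}; see also \cite{BP26,Shc26}.

\subsection*{Patterns}
A \emph{pattern} of base $M$ is a set of \emph{digits} in $\{0,\dots,M-1\}^{e+1}$. We identify a digit $d$ with the cell $d+I^{e+1}$. If $M$ is a multiple of $g$, the \emph{cross} of base $M$ is
\[X_M:=\{(a,b):a_i\in\{b,M-1-b\}\text{ for all }i\}.\]
It consists of the $2^eM$ cells along the long diagonals of $[0,M]^{e+1}$. Put $\|c\|:=\min\{c,M_*-1-c\}$. The \emph{thick cross} is the pattern of base $M_*$ given by
\[Y:=X_{M_*}\cup\{(a,b)\in X_g+g\Z^{e+1}:\ 0\leq\|a_i\|<gL\text{ for all }i,\ \ 0\leq\|b\|<4g\}.\]
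Thus at each corner $Y$ has a box filled with four horizontal layers of copies of $X_g$. The \emph{column} of a digit of $Y$ is $\lfloor\|a_1\|/g\rfloor$. The patterns and the columns are invariant under reflection of any coordinate.

Let $\delta(M):=me\log2-(s-m)\log M$. Then $\delta(g)=m(n-s)\log2>0$. Fix a multiple $M_-$ of $g$ such that $\delta(M_-)<0$ and $\delta(M_-)/\delta(g)$ is irrational. For any large multiple $M$ of $g$, one of $M$, $2M$, $3M$ will do, since $\log3/\log2$ is irrational.

\subsection*{Programs}
We construct $m$ sets $\Gamma_1,\dots,\Gamma_m\subseteq I^{e+1}$, called \emph{factors}. At level $k\geq1$ we choose a base $M_k$ and, for each factor, a pattern of that base. Each cell of level $k-1$ is then replaced by a scaled copy of the pattern. Cells of level $k$ have side $r_k:=(M_1\cdots M_k)^{-1}$. A level is \emph{plain} if all factors use $X_g$ or all use $X_{M_-}$.

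A \emph{run} of depth $p\geq1$ in factor $l$ starts with a level $k$ at which factor $l$ uses $Y$ and the others use $X_{M_*}$. It continues with $p$ plain levels and ends with a \emph{cut}, defined as follows. Each column $t$ is assigned a number $c_t\in\{g,3g\}$. Consider a cell of level $k+p$ in factor $l$ whose digit at level $k$ lies in column $t$. We delete it if it touches the horizontal hyperplane $c_tr_k$ above the bottom, or $c_tr_k$ below the top, of its ancestor of level $k-1$. We allow two kinds of cuts:
\begin{itemize}
\item the \emph{full} cut, where $c_t=g$ for all $t$;
\item the cut \emph{staggered at $t$}, where $0\leq t<L$, $c_t=3g$, and $c_{t'}=g$ for $t'\neq t$.
\end{itemize}
By periodicity, all these cuts delete the same number of cells.

A \emph{block} is either one plain level, or $m$ consecutive runs, in the factors $1,\dots,m$, with the same sequence of bases. A \emph{program} is a finite or infinite sequence of blocks. The \emph{limit set} of an infinite program is $\Pi(\Gamma_1\times\dots\times\Gamma_m)$.

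A \emph{string} $w$ of length $k\leq\infty$ is a choice of a digit $d_i^l$ for each level $i\leq k$ and each factor $l$. It is a \emph{word} if it passes through no deleted cell. We write $w|j$ for its first $j$ levels, and put
\[z(w):=\Pi\Big(\sum_ir_id_i^1,\ \dots,\ \sum_ir_id_i^m\Big).\]
Then
\begin{equation}\label{e:tile}
z(w|j)\in r_j\Z^n\qquad\text{and}\qquad z(w)-z(w|j)\in[0,gr_j]^n.
\end{equation}
Let $N_k$ be the number of words of length $k$. The \emph{excess} is $\Delta_k:=\log(N_kr_k^s)$. Apart from cuts, a plain level of base $M$ changes the excess by $\delta(M)$.

Choose a random infinite word $\omega$ by picking, independently in each plain block and each run, a uniformly distributed undeleted sequence of digits. Let $\PP(w)$ be the probability that $\omega$ begins with $w$. The \emph{natural measure} $\sigma$ is the law of $z(\omega)$. If $k$ ends a run or a block, then $\PP(w)=1/N_k$ for each word $w$ of length $k$. If $k$ lies in a run with $i\geq1$ levels remaining, then the cut deletes at most the fraction $2^{-i}$ of the continuations of any word, so
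\begin{equation}\label{e:prob}
1-2^{-i}\leq N_k\,\PP(w)\leq(1-2^{-i})^{-1}.
\end{equation}

\begin{lemma}\label{l:inj}
The map $z$ is injective on the strings of any fixed finite length. If the excess is bounded, then $\sigma$ is Ahlfors $s$-regular on the limit set.
\end{lemma}

\begin{proof}
By induction on the length, it suffices to show that the digits $(a^l,b^l)$ of a level of base $M$ are determined by their image under $\Pi$ modulo $M$. The heights are clearly determined. Each $a_i^l$ is congruent modulo $g$ to $b^l$ or to $-1-b^l$, and these two options differ by an odd number. Reading $\sum_l2^{l-1}a_i^l$ modulo $2,4,\dots,2^m$ therefore determines the options for $l=1,2,\dots,m$ in turn. This determines $a_i^l$, except in a factor that uses $Y$ and has $\|b^l\|<4g$. There is at most one such factor. In it, $a_i^l$ is now known modulo $M_*/2^{l-1}$, which is a multiple of $2gL$. This determines $a_i^l$, because $\|a_i^l\|<gL$.

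By injectivity and \eqref{e:tile}, the infinite words that are mapped into a given ball of radius $r_k$ have boundedly many prefixes of length $k$. Each word of length $k$ has probability $\sim r_k^s$, and the bases are bounded. Regularity follows.
\end{proof}

\begin{proposition}\label{p:cube}
If an infinite program has bounded excess and no full cuts, then its limit set is an $(m/s)$-H\"older $m$-cube.
\end{proposition}

\begin{proof}
Let $N_k^l$ be the number of cells of level $k$ in factor $l$. These $m$ numbers are equal at the end of each block and comparable inside it. Hence $N_k^l\sim r_k^{-s/m}$. Since $\Pi$ is Lipschitz, it suffices to map $I$ onto each $\Gamma_l$ by an $(m/s)$-H\"older map.

\step{1}{A walk through one pattern}
Every cell of a pattern has a distinguished diagonal, which lies on the long diagonal of its cross. Regard these diagonals as the edges of a graph. In the case of $Y$, take each cell in a column $t$ that touches the hyperplane $b=c_t$ or $b=M_*-c_t$, and detach its edge at the endpoint on that hyperplane. This endpoint becomes a new vertex of degree one.

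We claim that the lower half of the graph, formed by the cells with $b<M/2$, is connected. For a cross this is clear. For $Y$, with the cut staggered at $t$, consider one corner box. Each copy of $X_g$ is a star. The first layer is connected through vertices at height $0$, the second and third together through vertices at height $2g$, and the fourth through vertices at height $4g$. Column $t$ joins the first layer to the second. Any other column joins the third layer to the fourth. An arm of $X_{M_*}$ joins the fourth layer to the center. This proves the claim.

Take a closed walk from the corner $0$ that traverses each edge of the lower half once in each direction. Split it at a visit to the center, and apply the central symmetry $\iota$ of the cube to the second part. We obtain a walk $\gamma$ from $0$ to $\iota(0)$. Together, $\gamma$ and $\iota\gamma$ traverse every edge of the pattern once in each direction, and they turn back at every detached endpoint.

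\step{2}{Substitution}
Start with the closed walk that crosses $I^{e+1}$ from $0$ along the diagonal and returns. To pass to the next level, replace each step by the scaled copy of $\gamma$, reflected in suitable coordinates, that has the same initial and terminal points. The two steps in a cell are replaced by walks that are exchanged by the central symmetry of the cell. So at every level each cell is traversed twice, in opposite directions.

During a run, call a cell \emph{exposed} if it touches the hyperplane along which its column is cut. We claim that the two steps in an exposed cell are consecutive, and go to the hyperplane and back. At the first level of the run, this holds by Step 1. The exposed children of an exposed cell are corner cells of a cross. The child at the turning point is traversed by the last step of one substituted walk and the first step of the next. The other children contain leaves of the graph that are not endpoints of these walks, so the walks turn back there. The claim follows by induction.

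Consequently, when we omit the steps in deleted cells at the end of the run, we still have a closed walk. It traverses each remaining cell twice, in opposite directions.

\step{3}{Parameterization}
Cuts are centrally symmetric. Hence all steps present just before a run have the same number of descendants at its end. We may therefore assign nested subintervals of $I$ to the steps, in order, with length $1/(2N_k^l)$ whenever $k$ ends a run or a block. At the last level of a run, every step keeps at least one child, since only one row of its cell can be deleted. So all intervals of any level $k$ have length $\gtrsim1/N_k^l\sim r_k^{s/m}$.

Map each point of $I$ to the intersection of the corresponding nested cells. Consecutive intervals of level $k$ correspond to touching cells of side $r_k$. Thus the map is well defined, $(m/s)$-H\"older, and onto $\Gamma_l$.
\end{proof}

\section{Drawing surfaces near flexible sets}\label{s:flex}

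Fix $m$, $s$, $\beta$, $\kappa$, and a constant $C_0\geq1$. Put $\gamma:=s/m-1/\beta$, so that
\[a_j=s-j\gamma+\kappa\qquad\text{and}\qquad s\geq a_1\geq\dots\geq a_m>0.\]
In this section, H\"older constants refer to the exponent $\beta$, and all random objects have finitely many outcomes.

We will use the following observation twice. Let $\xi,\xi'$ be random points with $|\xi-\xi'|\lesssim\rho$, and let $A\geq1$. Suppose that $\PP(\xi'\in B(x,t))\leq A't^a$ and $\PP(\xi\in B(x,t)\mid\xi')\leq A(t/\rho)^a$ for all $x$ and all $t\geq r$. Then, for $t\geq r$,
\begin{equation}\label{e:chain}
\PP(\xi\in B(x,t))\lesssim A'(t+\rho)^a\min\{1,A(t/\rho)^a\}\lesssim AA't^a.
\end{equation}

\begin{lemma}[random fillings]\label{l:fill}
Let $T$ be $C_0$-flexible, let $1\leq j\leq m$, $0<r\leq R$, and $\theta>0$. Every map $\partial I^j\to T$ with H\"older constant $HR$ has a random extension $G:I^j\to T$ with H\"older constant $\lesssim R$ such that
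\[\PP(G(z)\in B(x,t))\lesssim\Big(\frac Rr\Big)^\theta\Big(\frac t{R\,d(z)}\Big)^{a_j}\quad\text{for }t\geq r,\qquad d(z):=\dist(z,\partial I^j)^\beta.\]
The implicit constants depend only on $s$, $C_0$, $H$, and $\theta$.
\end{lemma}

\begin{proof}
Measure distances in $I^j$ by $|z-z'|^\beta$. Put $a=a_j$, $p=\lceil s/\theta\rceil$, and $\delta=(r/R)^{1/p}$. Let $Z_0=\partial I^j$, and let $G_0$ be an extension given by (F1). For $i=1,\dots,p$, put
\[W_i:=\{z\in I^j:\dist(z,Z_{i-1})\geq\delta^i\},\qquad Z_i:=Z_{i-1}\cup W_i.\]
Given $G_{i-1}$, perturb it by at most $R\delta^i$ using (F2). Keep $G_{i-1}$ on $Z_{i-1}$ and use the perturbed map on $W_i$. The result has H\"older constant $\lesssim R$ on $Z_i$. Extend it by (F1) to $G_i$. Finally, put $G=G_p$ and
\[\phi(z):=\sup_{x,\ t\geq r}\PP(G(z)\in B(x,t))\,(R\,d(z)/t)^a.\]

Let $z\in W_i$, and let $z'$ be a nearest point of $Z_{i-1}$. Then $z'$ lies in the boundary of $Z_{i-1}$ relative to $I^j$, at distance $h\delta^i$ from $z$, where $1\leq h\leq1/\delta$. We claim that
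\begin{equation}\label{e:phi}
\phi(z)\lesssim h^a(1+\phi(z')).
\end{equation}
If $d(z)\leq2h\delta^i$, this follows directly from (F2). Otherwise $d(z')\geq d(z)/2$, and we apply \eqref{e:chain} with $\rho=Rh\delta^i$ and $A=C_0h^a$.

Now $\phi=0$ on $Z_0$. A relative boundary point of $Z_i$ is either a relative boundary point of $Z_{i-1}$ or a point of $W_i$ with $h=1$. By induction, $\phi\lesssim1$ on the relative boundary of every $Z_i$. Then \eqref{e:phi} gives $\phi\lesssim\delta^{-a}\leq(R/r)^\theta$ on $Z_p$. Any other point $z$ is within $\delta^p=r/R$ of a relative boundary point of $Z_{p-1}$. The same two cases, with $\rho=r$ and $A=1$, give $\phi(z)\lesssim1$.
\end{proof}

For the rest of the section, $\mu$ is a measure with compact support $K$ such that $\mu(B(y,t))\leq C_0t^s$ for all $y$ and $t$.

\begin{definition}
A point $x\in K$ is \emph{$(R,\e)$-good} if
\begin{itemize}
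\item there is a $C_0$-flexible set $T$ such that every point of $(K\cup T)\cap B(x,R/\e)$ is within $\e R$ of both $K$ and $T$, and
\item $\mu(B(y,t))\geq t^s/C_0$ for $y\in K\cap B(x,R/\e)$ and $\e R\leq t\leq R$.
\end{itemize}
\end{definition}

\begin{definition}
Let $V\subseteq(\Z/q\Z)^m$, where $q\geq3$. Two vertices are \emph{neighbors} if each coordinate differs by at most one. A \emph{configuration} on $V$ of scale $R$ and multiplicity $Z$ consists of points $x_v\in K$ and measures $\mu_v$, $v\in V$, such that
\begin{itemize}
\item $|x_u-x_v|\leq R$ whenever $u$ and $v$ are neighbors,
\item $\mu_v$ has mass $R^s/Z$ and is supported in the closed ball $B(x_v,R)$, and
\item $\sum_v\mu_v\leq\mu$.
\end{itemize}
Put $V^\circ:=\{v:v+\{0,1\}^m\subseteq V\}$. Given an integer $\Lambda$, the \emph{children} of $v$ are the vertices $\Lambda v+i\in(\Z/\Lambda q\Z)^m$ with $i\in\{0,\dots,\Lambda-1\}^m$.
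\end{definition}

The point of the next proposition is that the multiplicity does not change. Any fixed loss would accumulate over the scales.

\begin{proposition}[refinement without loss]\label{p:refine}
There are constants $A$, $\Lambda$, $Z\geq3^mC_0$, and $0<\e<1/3$, with $\lambda:=\Lambda^{m/s}\geq2$, such that the following holds. Suppose that $V$ carries a configuration of scale $R$ and multiplicity $Z$ whose points are all $(R,\e)$-good. Then the set of children of $V^\circ$ carries a configuration of scale $r:=R/\lambda$ and multiplicity $Z$, with $|x_y-x_v|\leq AR$ for every child $y$ of $v$.
\end{proposition}

\begin{proof}
We choose $\Lambda$ large, then $Z$ large, and then $\e$ small. Implicit constants do not depend on these three. Put $w=R^s/Z$.

A maximal $t$-separated subset of $K$ gives a Borel partition of $K$ into nearest-point cells. Two cells, possibly equal, are \emph{adjacent} if their centers are within $3t$. We use \emph{large} cells $P$, with $t=R$, and \emph{small} cells $Q$, with $t=r/5$. Within distance $O(R)$ of any $x_v$, we have $\mu(P)\sim R^s$ and $\mu(Q)\sim r^s$. By (F1) with $j=1$, any two such cells of the same size are joined by a chain of adjacent cells that stays within $O(R)$ of $x_v$.

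\step{1}{A random refinement}
A probability measure $p$ on the centers of small cells in $B(x_v,7R)$ is \emph{admissible} for $v$ if $p(Q)\leq A_1\lambda^{-s}$ for all $Q$. We fix $A_1$ so large that the following laws are admissible. Take a large cell $P$ meeting $B(x_v,R)$ and a large cell $P'$ adjacent to it. Draw a point from each, independently and according to normalized $\mu$. Select one of the two by any rule, and move it to the center of its small cell.

Given admissible laws $p_v$, choose independent points $\xi(v)$ with these laws. Then $\PP(\xi(v)\in B(x,t))\lesssim(t/R)^s$ for $t\geq r$. Let $\ell$ be an integer, to be specified. We extend $\xi$ to the points of $\ell^{-1}\Z^m$ in the cubes $v+I^m$, $v\in V^\circ$, one face at a time and in order of dimension.

On a $j$-face, move the boundary values to the flexible set belonging to one of its vertices. Extend them to $\partial I^j$ by (F1), and apply Lemma \ref{l:fill} with $\theta=\kappa/(2m)$. Then move the values at interior lattice points back to $K$. These moves only affect constants if $\e\leq\min\{\ell^{-\beta},\lambda^{-1}\}$. We fix one such random filling for each face and each possible set of boundary values, independently of the laws $p_v$, and we use independent randomness on different faces.

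The resulting map has H\"older constant at most $A_2R$ on each cube, where $A_2$ is independent of $\ell$. Compare a point $z$ in an open $j$-face with a nearest boundary point of the face. By \eqref{e:chain} and induction on $j$,
\begin{equation}\label{e:face}
\PP(\xi(z)\in B(x,t))\lesssim\lambda^{j\theta}(t/R)^{a_j}\qquad(t\geq r).
\end{equation}

Now take $\ell=\lceil(2A_2\lambda)^{1/\beta}\rceil$, so that $\ell/\Lambda\sim\lambda^{-\gamma}$. For a child $y=\Lambda v+i$, define
\[x_y:=\xi\big(v+\ell^{-1}(i-\Lambda+\ell)_+\big),\]
where the positive part is taken in each coordinate. Then $|x_y-x_v|\leq AR$ with $A=A_2+7$. The points of neighboring children are within $2A_2R\ell^{-\beta}\leq r$ of each other. It remains to find the measures $\mu_y$.

Let $\nu_v$ give mass $w\Lambda^{-m}=r^s/Z$ to $x_y$ for each child $y$ of $v$. Put $\nu=\sum_{v\in V^\circ}\nu_v$, and denote expectations by a bar. The fraction of the children sent to open $j$-faces is $\lesssim\lambda^{-j\gamma}$. Since $j\gamma+a_j=s+\kappa$, it follows from \eqref{e:face} that
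\begin{equation}\label{e:small}
|\bar\nu_v(Q)-wp_v(Q)|\lesssim\eta\,w\lambda^{-s},\qquad\eta:=\lambda^{-\kappa/2}.
\end{equation}

\step{2}{Balancing the expectation}
Choose admissible laws that minimize
\[\Phi:=\sum_Q\frac{(\bar\nu(Q)-\mu(Q))_+^2}{\mu(Q)}.\]
We show that $\Phi=0$. Let $h$ be the function equal to $(\bar\nu(Q)/\mu(Q)-1)_+$ on $Q$, so that $\Phi=\int h\,d\bar\nu-\int h\,d\mu$. We keep $h$ fixed from now on.

For large cells $P,P'$, let $D(P,P')$ and $D_+(P,P')$ be the $\mu\times\mu$ averages over $P\times P'$ of $|h(x)-h(x')|$ and $(h(x)-h(x'))_+$. Let $h_P$ be the average of $h$ on $P$, and put
\[G(P):=\max_{P'\text{ adjacent to }P}D_+(P,P')\leq h_P,\qquad\mathcal G:=\sum_P\mu(P)G(P).\]
The function $D$ satisfies the triangle inequality, and $D(P,P')\leq G(P)+G(P')$ for adjacent cells. Let $o_v$ be the sum of $G(P)$ over the large cells within a sufficiently large multiple of $R$ from $x_v$. Following chains of cells, we see that the mean oscillation of $h$ on $B(x_v,(A+1)R)$ is $\lesssim o_v$. The measure $\bar\nu_v-wp_v$ has total mass zero. So \eqref{e:small} gives, for \emph{every} choice of admissible laws,
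\begin{equation}\label{e:osc}
\int h\,d\bar\nu_v=w\int h\,dp_v+O(\eta\,w\,o_v).
\end{equation}
Because $\sum\mu_v\leq\mu$, there are $\lesssim R^s/w$ points $x_v$ within $O(R)$ of a large cell. Hence $\sum_vw\,o_v\lesssim\mathcal G$.

The measure $\bar\nu$ is affine in each $p_v$ separately. By minimality, replacing one $p_v$ with another admissible law $p$ cannot decrease $\int h\,d\bar\nu$. This replacement affects $\bar\nu_u$ only for $u\in v-\{0,1\}^m$. So for $v\in V^\circ$, \eqref{e:osc} yields
\[\int h\,dp_v\leq\int h\,dp+O\Big(\eta\sum_{u\in V^\circ\cap(v-\{0,1\}^m)}o_u\Big).\]
If $\mu_v(P)>0$, then there is an admissible $p$ with $\int h\,dp=h_P-G(P)$: take the best $P'$, and select the point at which $h$ is smaller. Multiply by $\mu_v(P)$ and sum over $P$ and $v$. Using \eqref{e:osc} again, and $h_P-G(P)\geq0$, we obtain
\[\int h\,d\bar\nu\leq\sum_P\mu(P)\big(h_P-G(P)\big)+O(\eta\mathcal G)=\int h\,d\mu-(1-O(\eta))\mathcal G.\]
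For large $\Lambda$ this gives $\Phi\leq0$. Thus $\bar\nu(Q)\leq\mu(Q)$ for every $Q$.

\step{3}{Choosing an outcome}
Let $\nu_P$ be the sum of the $\nu_v$ with $v\in V^\circ$ and $x_v\in P$. The measures $\nu_u$ and $\nu_v$ are independent unless $u$ and $v$ are neighbors. So $\nu_P(Q)$ has variance $\lesssim wR^s=R^{2s}/Z$. For $\delta>0$, the event
\[|\nu_P(Q)-\bar\nu_P(Q)|>\delta R^s\]
has probability $\lesssim1/(\delta^2Z)$, and it is empty unless $Q$ is within $O(R)$ of $P$. Each such event shares random variables with $O(\lambda^s)$ others, a number independent of $Z$. The Lov\'asz local lemma \cite{EL75} says that events of probability at most $1/(4d)$, each independent of all but $d$ others, can be avoided simultaneously. So for $Z$ large in terms of $\delta$ and $\lambda$, we can fix an outcome in which none of these events occurs.

\step{4}{Correcting the error}
Each $\nu_P-\bar\nu_P$ has total mass zero. Transport its positive part to its negative part along chains of small cells within $O(R)$ of $P$, and add the flows. We get numbers $\pi(Q,Q')\geq0$, for distinct adjacent cells, such that the outflow minus the inflow at $Q$ equals $\nu(Q)-\bar\nu(Q)$. The inflow is $\lesssim\lambda^s\delta R^s$, and it vanishes far from the points $x_v$. If $\delta$ is a small multiple of $\lambda^{-2s}$, the inflow is at most $\mu(Q)$. Let $\pi(Q,Q)$ be $\mu(Q)$ minus the inflow, and define
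\[\mu^Q:=\sum_{Q'}\frac{\pi(Q,Q')}{\mu(Q')}\,\mu\res Q'.\]
Then $\sum_Q\mu^Q=\mu$. The measure $\mu^Q$ is supported within $r$ of every point of $Q$, and its mass is $\mu(Q)+\nu(Q)-\bar\nu(Q)\geq\nu(Q)$. For $x_y\in Q$, let $\mu_y$ be the multiple of $\mu^Q$ with mass $r^s/Z$. This completes the configuration.
\end{proof}

\part{Geometry of measures}

\section{Two sets with the same tangents (Proof of Theorem \ref{thm:A})}\label{s:A}

We begin with a standard lemma, which is also used in \S\ref{s:BC}.

\begin{lemma}\label{l:pull}
Let $\mu$ be a Radon measure with finite upper $s$-density almost everywhere, and let $f:I^m\to\R^n$ be $(m/s)$-H\"older. For $\mu$-a.e.~$x\in f(I^m)$ there are a compact set $A\subseteq f^{-1}(\spt\mu)$, a density point $z$ of $A$ with $f(z)=x$, and a constant $C$ such that
\[|A\cap f^{-1}(S)|\leq C\mu(S)\qquad\text{and}\qquad|A\cap f^{-1}(B(y,t))|\leq Ct^s\]
for all Borel sets $S$ and all balls $B(y,t)$.
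\end{lemma}

\begin{proof}
Let $\tau$ be the image of Lebesgue measure under $f$. Then $\tau(B(x,t))\gtrsim t^s$ for $x\in f(I^m)$ and $t\leq1$. By \cite[Theorem 2.12]{Mat95}, $\mu\res f(I^m)=h\tau$ for some function $h$. So $\mu$-almost all of $f(I^m)$ is covered by countably many compact sets $K\subseteq f(I^m)\cap\spt\mu$ on which $h$ is bounded away from zero and $\sup_{t\leq1}t^{-s}\mu(B(\cdot,t))$ is bounded. The set $A=f^{-1}(K)$ satisfies both estimates. If $A'\subseteq A$ is a $\sigma$-compact set of density points with $|A\setminus A'|=0$, then $K\setminus f(A')$ is null for $\tau$, and hence for $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We use the notation of \S\ref{s:cross}.

\step{1}{A marker}
Call two strings $w,w'$ of length $j$ \emph{near} if $|z(w)-z(w')|\leq2gr_j$. By Lemma \ref{l:inj}, fewer than $L$ strings are near a given one. By \eqref{e:tile}, for strings of length at least $j$,
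\begin{equation}\label{e:near}
|z(w)-z(w')|\leq r_j\quad\Longrightarrow\quad w|j\text{ is near }w'|j.
\end{equation}

We adapt an idea of Schief \cite{Sch94}. Among all finite programs without full cuts, and all words running through them, choose a pair $(\mathcal U,u)$ for which the number of strings near $u$ is maximal. Suppose that some program and word $\omega$ contain $(\mathcal U,u)$ at the levels $k_0+1,\dots,k_1$. Then
\begin{equation}\label{e:marker}
\text{every string near }\omega|k_1\text{ begins with }\omega|k_0.
\end{equation}
Indeed, the near strings that begin with $\omega|k_0$ already attain the maximal number. The maximum applies even if the program has full cuts, since we can stagger them at columns that $\omega$ does not use.

\step{2}{The two programs}
To \emph{steer} is to add plain levels, of base $g$ when the excess is at most $0$ and of base $M_-$ otherwise. Steering brings the excess monotonically into the interval $J_0=(\delta(M_-),\delta(g)]$, on which it acts as an irrational rotation. So it can bring the excess arbitrarily close to $0$.

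Fix $B$ so large that, starting from an excess in $J_0$, we have $|\Delta_k|<B$ throughout $\mathcal U$, and also throughout any block of runs whose plain levels are chosen by steering in the first run. We also require $J_0\subseteq(-B,B)$. Call a finite program \emph{admissible} if it has no full cuts and $|\Delta_k|<B$ at all its levels. Let $M_0$ be the largest base.

We build an infinite program in stages $p=1,2,\dots$. Stage $p$ has two parts.
\begin{enumerate}
\item[(a)] Append each admissible program with at most $p$ levels, as many times as it has words. Before each copy, steer until $|\Delta|<1/p$ and $|\Delta|$ is small enough that the excess stays in $(-B,B)$ during the copy.
\item[(b)] Append at least $M_0^{(p+1)s}$ \emph{groups}. The $i$th group of the whole program begins with a block of runs of depth $p$, steered as above, with full cuts. This is followed by so many copies of $\mathcal U$ that $u$ is drawn in one of them with probability at least $1-2^{-i}$. Steer into $J_0$ before the block and before each copy.
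\end{enumerate}
The length of the $i$th group is bounded in terms of $i$. By steering for long enough before each group, we arrange that the set
\[\mathcal E:=\bigcup_i\{\text{levels within distance $i$ of the $i$th group}\}\]
has density zero.

Let $F$ be the limit set of this program. Let $E$ be the limit set of the program obtained by replacing every full cut with the cut staggered at $0$. The two programs have the same numbers $r_k$ and $N_k$, and $|\Delta_k|<B$. By Lemma \ref{l:inj}, their natural measures are Ahlfors $s$-regular, and hence comparable to $\Haus^s$ on $E$ and $F$. By Proposition \ref{p:cube}, $E$ is an $(m/s)$-H\"older $m$-cube.

\step{3}{The set $F$ is purely unrectifiable}
Composition with a $(1/m)$-H\"older Peano curve turns an $(m/s)$-H\"older $m$-cube into a $(1/s)$-H\"older curve. So suppose that $f:I\to\R^n$ is $(1/s)$-H\"older and $\sigma(f(I))>0$, where $\sigma$ is the natural measure of $F$. Take $A$ from Lemma \ref{l:pull}. Implicit constants in this step may depend on $f$ and $A$.

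Consider a run in the first factor that occupies the levels $k,\dots,k+p$ and ends with a full cut. On $F$, the coordinate $b^1$ omits each of the gaps
\[(c-r_{k+p},\,c+r_{k+p}),\qquad c\in gr_k+r_{k-1}\Z.\]
Fix a large integer $i$, assume $k>i$, and divide $I$ into equal intervals $J$ of length $\sim r_{k-1-i}^s$. At least the fraction $|A|/2$ of them satisfy $|A\cap J|\geq|A||J|/2$. We claim that for these $J$, the set $b^1(f(A\cap J))$ has diameter greater than $2r_{k-1}$.

Suppose not, and consider the words mapped into $f(A\cap J)$. They have boundedly many prefixes of length $k-1-i$. They also have at most four sequences of heights in the first factor up to level $k-1$. Of any two consecutive levels, at least one does not end a run. By \eqref{e:prob}, at such a level each height has conditional probability at most $1-c_0$, for a fixed $c_0>0$. Therefore
\[|A\cap J|\lesssim\sigma(f(A\cap J))\lesssim(1-c_0)^{i/2}|J|.\]
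This is false when $i$ is large, which proves the claim. We now keep $i$ fixed.

By the claim, $A\cap J$ has points mapped to both sides of a gap. Since $f(A)\subseteq F$, some component of $I\setminus A$ inside $J$ has its endpoints mapped to opposite sides. Its length is $\gtrsim r_{k+p}^s$ and $\lesssim r_{k-1}^s$. Summing over $J$, the components of $I\setminus A$ with lengths in this range have total length
\[\gtrsim(r_{k+p}/r_{k-1})^s\geq M_0^{-(p+1)s}.\]
Different runs occupy disjoint sets of levels, so their ranges of lengths have bounded overlap. By (b), the lower bounds have infinite sum. This contradicts $|I\setminus A|\leq1$.

\step{4}{The natural measures have the same tangent measures}
Call an infinite word of either program \emph{generic} if every admissible program, with each of its words, occurs in it infinitely often, starting at levels where the excess tends to $0$. By (a) and the second Borel--Cantelli lemma, almost every word is generic.

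Let $\omega$ be a generic word of one of the two programs, and let $\omega'$ be a generic word of the same program or of the other. Use primes for objects belonging to the program of $\omega'$, and put $x=z(\omega)$ and $x'=z(\omega')$. We show that $\Tan(\sigma,x)\subseteq\Tan(\sigma',x')$. Equality then follows by symmetry.

The marker occurs in $\omega$, say at the levels $k_0+1,\dots,k_1$. Fix a large number $D$, let $\rho<r_{k_1}/D$, and let $k$ be the first level with $r_k\leq\rho/D$. The measure
\[\sigma^k:=\sum_{w\text{ of length }k}\PP(w)\,\delta_{z(w)}\]
is obtained from $\sigma$ by moving mass a distance at most $g\rho/D$.

Truncate the program of $\omega$ at the end of the block containing $k$. For each full cut in the truncation, let $j$ be the first level of its run. Choose $t<L$ that is not the column, at level $j$, of any string near $\omega|j$, and replace the cut by the one staggered at $t$. The resulting program $\mathcal Q$ is admissible, and the truncation of $\omega$ is still a word in it.

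Let $w$ be a string of length $k$ with $|z(w)-x|\leq D\rho$. We compare its probabilities in the two programs, one run at a time. If $r_j\geq D\rho$, then $w|j$ is near $\omega|j$ by \eqref{e:near}. So $w$ avoids the altered column, and the factor that this run contributes to its probability is unchanged. Runs with $j>k$ contribute nothing. In the remaining case, $k-j$ is bounded in terms of $D$. The depth of the run tends to infinity as $\rho\downarrow0$, because there are only finitely many full cuts of each depth. So for small $\rho$ there is at most one such run, and \eqref{e:prob} gives
\begin{equation}\label{e:same}
\PP_{\mathcal Q}(w)=(1+o(1))\,\PP(w)\quad\text{as }\rho\downarrow0,\text{ uniformly in }w.
\end{equation}

Since $\omega'$ is generic, it contains $\mathcal Q$ with the truncation of $\omega$, starting after some level $h$. We may take $h$ as large and $|\Delta'_h|$ as small as we like. This occurrence contains the marker. By \eqref{e:near} and \eqref{e:marker}, every word of length $h+k$ that is mapped within $Dr'_h\rho$ of $x'$ has the form $(\omega'|h)w$. Its position and probability are
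\[z(\omega'|h)+r'_h\,z(w)\qquad\text{and}\qquad\exp(-\Delta'_h)\,(r'_h)^s\,\PP_{\mathcal Q}(w).\]
Also, $x'$ is within $gr'_hr_k$ of $z(\omega'|h)+r'_hx$. In view of \eqref{e:same}, the blow-ups $\sigma_{x,\rho}$ and $\sigma'_{x',r'_h\rho}$ agree on $B(0,D/2)$, up to moving mass a distance $O(1/D)$ and multiplying it by $1+o(1)$. Letting $\rho\downarrow0$ and then $D\to\infty$ proves the inclusion.

\step{5}{Passing to Hausdorff measure}
On each of the two sets, $\Haus^s=\phi\sigma$ with $\phi\sim1$. At a Lebesgue point $x$ of $\phi$, the tangent measures of $\phi\sigma$ are those of $\sigma$ multiplied by $\phi(x)$. Normalize $\Haus^s$ by $\sum(\diam)^s$. Then the upper convex density of an $s$-set is $1$ almost everywhere \cite[Theorem 2.3]{Fal86}. Hence, at almost every $x$,
\[\frac1{\phi(x)}=\limsup_{\substack{x\in S\\ \diam S\to0}}\frac{\sigma(S)}{(\diam S)^s}=\sup\{\nu(S):\nu\in\Tan(\sigma,x),\ 0\in S,\ \diam S\leq1\},\]
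where $S$ ranges over compact sets. By Step 4, $\phi$ is almost everywhere the same constant on $E$ and on $F$. This proves (1) and $\Haus^s(E)=\Haus^s(F)$.

\step{6}{The coupling}
Couple the random words of the two programs so that they agree in all blocks where the programs agree. Let $x$ and $y$ be the resulting points. Almost surely, for all large $i$, the marker occurs in the $i$th group, say at the levels $k_0+1,\dots,k_1$. Let $k$ be the last level before the next group.

The two programs and the two words agree on the levels $k_0+1,\dots,k$. Both prefixes of length $k_0$ have probability $1/N_{k_0}$. By \eqref{e:near} and \eqref{e:marker}, the two measures $\sigma^k$ are translates of each other on balls of radius $r_{k_1}/2$ about $x$ and $y$. The translation takes $x$ to within $gr_k$ of $y$. A scale $r$ whose level lies between the two groups and outside $\mathcal E$ satisfies $2^ir_k\lesssim r\lesssim2^{-i}r_{k_1}$. This proves (2).

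\step{7}{Projections}
For $k<s$, assertion (3) is the Marstrand--Mattila projection theorem \cite[Chapter 9]{Mat95}. For $k>s$ it is trivial. Suppose that $k=s$. A Lipschitz image of $I^s$ is a $(1/s)$-H\"older curve, so $F$ is purely $s$-unrectifiable by Step 3. If $E$ had a rectifiable part of positive measure, then by (1) the density of $F$ would exist almost everywhere. This would make $F$ rectifiable \cite[Chapter 17]{Mat95}. So both sets are purely $s$-unrectifiable, and their typical projections are null by the Besicovitch--Federer theorem \cite[Chapter 18]{Mat95}.
\end{proof}

\section{Tangent criteria (Proof of Theorems \ref{thm:B} and \ref{thm:C})}\label{s:BC}

We iterate Proposition \ref{p:refine}, discarding mass that drifts into holes of the set. Controlling such losses by the total size of the holes is a familiar scheme; compare \cite{Bat22}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
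Suppose that the conclusion fails. By the decomposition in \cite[Appendix A]{BV19}, there is a compact set $K$ of positive measure such that $\mu\res K$ is singular to $(m/s)$-H\"older $m$-cubes. Shrinking $K$, we may assume that $K=\spt(\mu\res K)$ and that $\mu(B(y,t))\sim t^s$ for $y\in K$ and $t\leq1$.

Let $x$ be a density point of $K$. If $\mu_{x,r_i}\to\nu$, then $(K-x)/r_i$ converges locally to $\spt\nu$ in the Hausdorff sense. Moreover, for fixed $\e$ and small $R$, the set $K$ carries at least half the mass of each ball in the definition of an $(R,\e)$-good point. Now replace $\mu$ by $\mu\res K$. By compactness of the blow-ups, there is $C_0$ such that, for $x$ in a set of positive outer measure and for every $\e>0$, the point $x$ is $(R,\e)$-good for all small $R$.

Take $A,\Lambda,Z,\e$ from Proposition \ref{p:refine}. There are $R_*>0$ and a set $S$ of positive outer measure whose points are $(R,\e/2)$-good for all $R\leq R_*$. For such $R$, all points of $K$ within $2R$ of $\overline S$ are $(R,\e)$-good. Choose $x_0\in S$ that is a density point of $\overline S$. For small $R$, put
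\[R_k:=\lambda^{-k}R,\qquad q_k:=3\Lambda^k.\]

Start with a configuration on $(\Z/3\Z)^m$ of scale $R$, in which $x_v=x_0$ and each $\mu_v$ is a multiple of $\mu\res B(x_0,R)$. This is possible because $Z\geq3^mC_0$. At stage $k$, \emph{discard} the vertices with $\dist(x_v,\overline S)>2R_k$. Apply Proposition \ref{p:refine} to the set $V_k$ of remaining vertices to obtain the next configuration.

If $v$ is discarded at stage $k$, then $\mu_v$ is supported in
\[\{y:R_k<\dist(y,\overline S)\leq(A+3)R_{k-1}\}\cap B(x_0,(2A+1)R).\]
These sets have bounded overlap. So the total mass discarded at all stages is
\[\lesssim\mu\big(B(x_0,(2A+1)R)\setminus\overline S\big)=o(R^s).\]

Identify a vertex $v$ of stage $k$ with the cube $q_k^{-1}(v+[0,1)^m)$ in $\R^m/\Z^m$. Its volume is $Z3^{-m}R^{-s}$ times the mass of $\mu_v$. So the discarded cubes have total volume $o(1)$. A cube is also lost if it lies in $V_k\setminus V_k^\circ$, but then it touches a cube that was lost earlier. By induction, every lost point is within $\sum_{i\geq k}q_i^{-1}\leq2q_k^{-1}$ of a cube discarded at some stage $k$. The lost set thus has volume at most $5^m\cdot o(1)$. Fix $R$ so small that the set $\Omega$ of points that are never lost has $|\Omega|\geq1/2$.

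For $z\in\Omega$, let $f(z)$ be the limit of the points $x_v$ over the cubes containing $z$. Points of $\Omega$ at distance at most $1/q_k$ lie in neighboring cubes of stage $k$, so their images are within $O(R_k)$. Hence $f$ is $(m/s)$-H\"older. By McShane's theorem, $f(\Omega)$ lies in an $(m/s)$-H\"older $m$-cube $\Gamma$.

At least $q_k^m/2$ cubes of stage $k$ meet $\Omega$. Their measures $\mu_v$ have total mass at least $3^mR^s/(2Z)$, and are supported within $O(R_k)$ of $\Gamma$. Letting $k\to\infty$ gives $\mu(\Gamma)>0$. This contradicts the choice of $K$.
\end{proof}

For the necessary condition, we blow up a parameterization to a regular map, as David and Semmes do for Lipschitz maps \cite{DS97}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
It suffices to consider a point $x=f(z)$ as in Lemma \ref{l:pull}. Let $\mu_{x,r_i}\to\nu$ and $T=\spt\nu$. Along a subsequence, the maps $y\mapsto(f(z+r_i^{s/m}y)-x)/r_i$ converge locally uniformly to an $(m/s)$-H\"older map $\varphi:\R^m\to\R^n$. Since $z$ is a density point of $A$, both estimates of the lemma pass to the limit. The first shows that the image of Lebesgue measure under $\varphi$ is at most $C\nu$, so $\varphi(\R^m)\subseteq T$. The second gives
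\begin{equation}\label{e:reg}
|\varphi^{-1}(B(y,t))|\lesssim t^s.
\end{equation}

The $t^{s/m}$-neighborhood of $\varphi^{-1}(B(y,t))$ is mapped into a ball of radius $O(t)$. By \eqref{e:reg}, it follows that $\varphi^{-1}(B(y,t))$ is covered by boundedly many balls of radius $t^{s/m}$. So $\varphi$ has finite fibers. Moreover, if $\Haus^{s(1-j/m)}(S)=0$, then $S':=\varphi^{-1}(S)$ has $\Haus^{m-j}(S')=0$.

From any point outside $S'$, almost every ray misses $S'$. So any two such points are joined by two segments that miss $S'$. Hence $\varphi(\R^m\setminus S')$ is a connected subset of $T\setminus S$, and it has positive $\Haus^s$ measure by \eqref{e:reg}. The projection of $S'$ to $\R^{m-j}$ is null, so $\R^m\setminus S'$ contains a $j$-dimensional cube. A continuous map with finite fibers does not lower the topological dimension of a compact set \cite[Theorem VI 7]{HW41}. So the image of this cube has dimension at least $j$.
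\end{proof}

We close with the borderline case of Example \ref{ex:snow}. For $m\geq2$, even tangents that are snowflaked copies of $\R^m$ do not force rectifiability. The example is a slowly varying version of Rickman's rug.

\begin{example}[a logarithmic rug]\label{ex:rug}
Let $2\leq m<s$ and $\ell(t):=\log(1/t)$. On a small cube in $\R^m$, define the distance between two points with coordinate differences $t_1,\dots,t_m\geq0$ to be
\[\max\{t_1\ell(t_1),\ t_2/\ell(t_2),\ t_3,\dots,t_m\}^{m/s}.\]
By concavity, a power of this distance with exponent slightly larger than $1$ is a doubling metric. By Assouad's theorem \cite{Ass83}, the cube therefore has a bi-Lipschitz embedding in some $\R^n$. Let $\mu$ be the image of Lebesgue measure.

A ball of radius $\rho^{m/s}$ is comparable to a box with sides $\rho/\ell(\rho),\ \rho\ell(\rho),\ \rho,\dots,\rho$. So $\mu$ is Ahlfors $s$-regular. Since $\ell$ varies slowly, the tangents at interior points are uniformly bi-Lipschitz equivalent to $(\R^m,|\cdot|^{m/s})$.

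Nevertheless, $\mu$ is singular to $(m/s)$-H\"older $m$-cubes. Otherwise, take $f$, $A$, and $z$ from Lemma \ref{l:pull}. Let $u$ be the first coordinate of $f|_A$ in the original cube. On $A\cap B(z,\rho)$, the function $u$ has Lipschitz constant $O(1/\ell(\rho))$. Extend it to $B(z,\rho)$ with the same constant. The gradient of the extension vanishes almost everywhere on $A$, because $1/\ell(t)\to0$. Since $z$ is a density point of $A$, the Poincar\'e inequality shows that the mean oscillation of $u$ on $B(z,\rho)$ is $o(\rho/\ell(\rho))$. So $f$ maps a subset of $A$ of measure $\sim\rho^m$ into a box of measure $o(\rho^m)$. This contradicts Lemma \ref{l:pull}.
\end{example}

\end{document}
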